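\documentclass{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{theorem}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
{\theorembodyfont{\rmfamily}\newtheorem{example}[theorem]{Example}}
\newenvironment{proof}{\noindent\textit{Proof.}}{\hfill$\blacksquare$\par\medskip}
\DeclareMathOperator{\Card}{Card}
\numberwithin{theorem}{section}
\numberwithin{equation}{section}
\title{Bifix decoding of interval exchanges:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Berth\'e, De Felice, Dolce, Leroy, Perrin, Reutenauer and Rindone showed that
a maximal bifix decoding of a regular interval exchange set is again a regular
interval exchange set. We give a short proof, which needs no result from the
theory of codes and quotes only Keane's minimality theorem.
\end{abstract}

\tableofcontents

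\section{Introduction}

The study of bifix codes inside the language of a dynamical system began with
the Sturmian case~\cite{Sturmian}. Decoding a Sturmian word by a maximal bifix
code usually produces a word which is no longer Sturmian. Berth\'e, De Felice,
Dolce, Leroy, Perrin, Reutenauer and Rindone found a class for which this does
not happen: every maximal bifix decoding of a regular interval exchange set is
a set of the same kind~\cite[Theorem 3.13]{Exchanges}. The purpose of this note
is to give a simpler proof of their result (Theorem~\ref{theoremMain} below).

Their proof starts from a regular transformation $T$ and a code $X$, and builds
a new transformation, which applies $T^{|x|}$ to the points whose coding begins
with $x\in X$. To see that it is an interval exchange, they use the recurrence
of the language $S$ of $T$, two lexicographic orders, and two results
of~\cite{Sturmian}: a finite $S$-maximal bifix code is $S$-maximal both as a
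prefix code and as a suffix code, and a finite $S$-maximal prefix code has
probability $1$. To see that it is regular, they compare two factorizations of
a natural coding. They also outline a second argument, based on skew products
and on the Finite Index Basis Theorem of~\cite{Basis}.

Related closure properties are known for uniformly recurrent tree
sets~\cite{Decoding} and for neutral sets~\cite{Neutral}. The preservation of
uniform recurrence in the former case has since been proved by profinite
methods~\cite{Costa,Profinite}. These results concern wider classes, and do not
by themselves say that the decoded set comes from an interval exchange.

We keep the transformation introduced in~\cite{Exchanges}, and replace the
arguments above by two observations.
\begin{enumerate}
\item The intervals coded by the words of $X$ leave uncovered the same length
as their images do. If this length were positive, a piece of orbit going from
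the first gap to the second would spell a word that can be added to $X$.
\item An orbit of the new transformation cuts an orbit of $T$ into consecutive
blocks. A block which starts at a nonzero separation point of the new
transformation contains a nonzero separation point of $T$. By regularity, an
orbit has at most one such block.
\end{enumerate}
Both have antecedents. Enlarging a bifix code by a long word with a suitable
beginning and a suitable end is an idea from the theory of codes (compare
\cite[Theorem 4.2.2]{Sturmian}), and so is testing maximality with a
measure~\cite{Codes}. It is classical that the boundaries of the coded intervals
lie on orbits of separation points, and this is also used in~\cite{Exchanges}.
The gain comes from following these boundaries forward to a \emph{nonzero}
separation point, after which regularity reduces to an inequality between two
integers.

Section~\ref{sectionExchange} contains the definitions, Keane's theorem and an
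elementary property of the coded intervals (Proposition~\ref{propBoundary}).

In Section~\ref{sectionBifix}, we turn the two observations into proofs
(Proposition~\ref{propPartition} and Theorem~\ref{theoremRegular}) and obtain
the main result.

Section~\ref{sectionArbitrary} is a complement, not needed for the main result.
It shows that the first observation can be made to work for every interval
exchange transformation, without Keane's theorem.

\section{Interval exchange transformations}\label{sectionExchange}

We use the terminology of~\cite{Exchanges}. By a \emph{semi-interval} we mean a
set $[\alpha,\beta[$ with $\alpha<\beta$; its \emph{left boundary} is $\alpha$.
Let $(I_a)_{a\in A}$ be a partition of $[0,1[$ into semi-intervals, indexed by
a finite alphabet $A$. An \emph{interval exchange transformation} relative to
this partition is a bijection $T$ of $[0,1[$ which acts on each $I_a$ as a
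translation. The partition is part of the data. The two orders on $A$ used
in~\cite{Exchanges} to describe $T$ are those in which the $I_a$ and the
$T(I_a)$ appear from left to right.

Until Section~\ref{sectionArbitrary}, we assume that $\Card(A)\ge 2$. On one
letter the main result is trivial, since a maximal bifix code in $a^*$ consists
of a single word and decodes $a^*$ to a copy of itself.

\subsection{Regular transformations}

The \emph{separation points} of $T$ are the left boundaries of the $I_a$. Let
$D(T)$ be the set of nonzero separation points. One calls $T$ \emph{regular}
when the orbits $\{T^n(p)\mid n\in\mathbb{Z}\}$ of the points $p\in D(T)$ are
infinite and pairwise disjoint. Since $T$ is a bijection, this amounts to
\begin{equation}\label{eqRegular}
T^n(p)\ne q\quad\text{for all $p,q\in D(T)$ and all $n\ge 1$.}
\end{equation}
Indeed, the case $p=q$ says that the orbits are infinite, and the case $p\ne q$
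that they are disjoint. Thus $T$ is regular if and only if no orbit visits
$D(T)$ at two different times.

The only result that we quote is Keane's theorem~\cite{Keane}, in its usual
form for forward orbits (see also~\cite[Section 4]{Viana}).

\begin{theorem}[Keane]\label{theoremKeane}
If $T$ is regular, then $\{T^n(z)\mid n\ge 0\}$ is dense in $[0,1[$ for every
$z\in[0,1[$.
\end{theorem}

In particular, every forward orbit enters every semi-interval contained in
$[0,1[$ at arbitrarily large times.

\subsection{Natural coding}

The \emph{natural coding} of a point $z$ is the infinite word
$\Sigma_T(z)=a_0a_1\cdots$ such that $T^n(z)\in I_{a_n}$ for all $n\ge 0$. For
$w\in A^*$, let $I_w$ be the set of points whose natural coding begins with
$w$, and let $J_w=T^{|w|}(I_w)$. For any words $u,v$, we have
\begin{equation}\label{eqProduct}
I_{uv}=I_u\cap T^{-|u|}(I_v),
\end{equation}
and therefore $I_{uv}\subset I_u$ and $J_{uv}\subset J_v$. The sets $I_w$ given
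by distinct words of the same length are disjoint, and so are the sets $J_w$.
Hence if $I_u$ meets $I_v$, one of the words $u,v$ is a prefix of the other,
and if $J_u$ meets $J_v$, one of them is a suffix of the other.

The first assertion below is standard. The second one will give regularity.

\begin{proposition}\label{propBoundary}
Let $T$ be an interval exchange transformation and let $w$ be a word such that
$I_w\ne\emptyset$.
\begin{enumerate}
\item[\rm(i)] The set $I_w$ is a semi-interval, on which $T^{|w|}$ is a
translation.
\item[\rm(ii)] If the left boundary $p$ of $I_w$ is not $0$, then
$T^k(p)\in D(T)$ for some $k$ with $0\le k<|w|$.
\end{enumerate}
\end{proposition}
\begin{proof}
We use induction on $|w|$. For the empty word, $I_w=[0,1[$ and both assertions
are clear. Let $w=ua$ with $a\in A$. The map $T^{|u|}$ translates the
semi-interval $I_u$ onto $J_u$, and by~\eqref{eqProduct} it sends $I_w$ onto
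$J_u\cap I_a$. The latter is a semi-interval on which $T$ is a translation.
This proves~(i).

If $p$ is also the left boundary of $I_u$, then (ii) follows from the induction
hypothesis. Otherwise, the left boundary $T^{|u|}(p)$ of $J_u\cap I_a$ is
strictly larger than that of $J_u$. So it is nonzero and it is the left
boundary of $I_a$, and we take $k=|u|$.
\end{proof}

\subsection{Interval exchange sets}

We set
\begin{displaymath}
F(T)=\{w\in A^*\mid I_w\ne\emptyset\}.
\end{displaymath}
When $T$ is regular, $F(T)$ is called a \emph{regular interval exchange set}.
In this case every forward orbit enters every nonempty $I_w$, by
Theorem~\ref{theoremKeane} and Proposition~\ref{propBoundary}(i). Thus $F(T)$
is the set of factors of $\Sigma_T(z)$ for any $z$, which is the definition
adopted in~\cite{Exchanges}.

\section{Bifix codes and decoding}\label{sectionBifix}

A set $X$ of nonempty words is a \emph{bifix code} if none of its words is a
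proper prefix or a proper suffix of another. Given a set of words $S$, a bifix
code $X\subset S$ is \emph{$S$-maximal} if no bifix code contained in $S$ is
strictly larger. A \emph{coding morphism} for $X$ is a morphism
$f:B^*\to A^*$ whose restriction to the alphabet $B$ is a bijection onto $X$.
When $X$ is a finite $S$-maximal bifix code, the set $f^{-1}(S)$ is a
\emph{maximal bifix decoding} of $S$.

\subsection{Maximal bifix codes and partitions}

The next statement appears in~\cite[Proposition 3.7]{Exchanges}. We derive it
directly from the definition of maximality.

\begin{proposition}\label{propPartition}
Let $T$ be a regular interval exchange transformation, let $S=F(T)$ and let $X$
be a finite $S$-maximal bifix code. Then $(I_x)_{x\in X}$ and $(J_x)_{x\in X}$
are partitions of $[0,1[$.
\end{proposition}
\begin{proof}
Since $X$ is bifix, the $I_x$ are pairwise disjoint, and so are the $J_x$. Let
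$U$ and $V$ be the complements in $[0,1[$ of $\bigcup_{x\in X}I_x$ and
$\bigcup_{x\in X}J_x$. By Proposition~\ref{propBoundary}(i), $I_x$ and $J_x$
are semi-intervals of equal length. So $U$ and $V$ are finite unions of
semi-intervals with the same total length, and if one of them is nonempty then
both are.

Assume that this is the case, and take $z\in U$. By
Theorem~\ref{theoremKeane}, we have $T^n(z)\in V$ for some $n\ge 1$ larger than
the length of every word of $X$. Let $w\in S$ be the prefix of length $n$ of
$\Sigma_T(z)$. It has no prefix in $X$ because $z\in I_w\cap U$, and no suffix
in $X$ because $T^n(z)\in J_w\cap V$. It is too long to be a prefix or a suffix
of a word of $X$. Thus $X\cup\{w\}$ is a bifix code, which contradicts the
maximality of $X$.
\end{proof}

Let $f:B^*\to A^*$ be a coding morphism for $X$. Following~\cite{Exchanges}, we
set $K_b=I_{f(b)}$ for $b\in B$, and
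\begin{displaymath}
T_f(z)=T^{|f(b)|}(z)\quad\text{for $z\in K_b$.}
\end{displaymath}
This map translates $K_b$ onto $J_{f(b)}$. By Proposition~\ref{propPartition},
it is therefore an interval exchange transformation relative to
$(K_b)_{b\in B}$. This partition refines $(I_a)_{a\in A}$, so that
$\Card(B)\ge 2$.

\subsection{Decoding of regular transformations}

We now identify the language of $T_f$ and check Condition~\eqref{eqRegular}.

\begin{theorem}\label{theoremRegular}
Let $T$ be a regular interval exchange transformation, let $S=F(T)$ and let $f$
be a coding morphism for a finite $S$-maximal bifix code $X$. Then
$F(T_f)=f^{-1}(S)$ and $T_f$ is regular.
\end{theorem}
\begin{proof}
For $w\in B^*$, let $K_w$ be the set of points whose natural coding under $T_f$
begins with $w$. Then $K_w=I_{f(w)}$. Indeed, this holds for the empty word,
and if it holds for $w$, then for $b\in B$ Equation~\eqref{eqProduct} gives
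\begin{displaymath}
K_{bw}=K_b\cap T_f^{-1}(K_w)=I_{f(b)}\cap T^{-|f(b)|}(I_{f(w)})=I_{f(bw)}.
\end{displaymath}
Hence $F(T_f)=f^{-1}(S)$.

Suppose next that $T_f^n(p)=q$ with $p,q\in D(T_f)$ and $n\ge 1$. The points
$p,q$ are the nonzero left boundaries of $I_x,I_y$ for some $x,y\in X$. Since
$T_f(p)=T^{|x|}(p)$ and each further step of $T_f$ applies a positive power of
$T$, we have $q=T^m(p)$ with $m\ge|x|$. By Proposition~\ref{propBoundary}(ii),
there are $k,\ell\ge 0$ with $k<|x|$ such that $T^k(p)$ and $T^\ell(q)$ are in
$D(T)$. The orbit of $p$ under $T$ thus visits $D(T)$ at the times $k$ and
$m+\ell$. Since $k<|x|\le m+\ell$, this contradicts the regularity of $T$.
\end{proof}

The main result, Theorem 3.13 of~\cite{Exchanges}, follows at once.

\begin{theorem}\label{theoremMain}
Every maximal bifix decoding of a regular interval exchange set is a regular
interval exchange set.
\end{theorem}

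We illustrate the argument on a code taken from~\cite{Exchanges}.

\begin{example}
Let $T(z)=z+\alpha\bmod 1$ with $\alpha=(3-\sqrt5)/2$, $I_a=[0,1-\alpha[$ and
$I_b=[1-\alpha,1[$. Then $F(T)$ is the Fibonacci set and $D(T)=\{1-\alpha\}$.
The code $X=\{a,baab,bab\}$ gives the following partitions.
\begin{displaymath}
\begin{array}{|c|c|c|c|}\hline
x   & a            & baab                 & bab\\ \hline
I_x & [0,1-\alpha[ & [1-\alpha,2-3\alpha[ & [2-3\alpha,1[\\ \hline
J_x & [\alpha,1[   & [3\alpha-1,\alpha[   & [0,3\alpha-1[\\ \hline
\end{array}
\end{displaymath}
Thus $D(T_f)=\{1-\alpha,2-3\alpha\}$, and Proposition~\ref{propBoundary}(ii)
holds with $k=0$ for $baab$ and $k=2$ for $bab$. The two points of $D(T_f)$ lie
on one orbit of $T$, since $T^2(2-3\alpha)=1-\alpha$. But $T_f$ acts at
$2-3\alpha$ as $T^3$, and so it jumps over $1-\alpha$.
\end{example}

\section{Arbitrary transformations}\label{sectionArbitrary}

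Keane's theorem was used twice: to match the two definitions of $F(T)$, and in
Proposition~\ref{propPartition}. The second use can be avoided by an argument
in the style of the Poincar\'e recurrence theorem, which also removes the
hypothesis of regularity.

\begin{proposition}\label{propGeneral}
Let $T$ be any interval exchange transformation, let $S=F(T)$ and let $f$ be a
coding morphism for a finite $S$-maximal bifix code $X$. Then $T_f$ is a
well-defined interval exchange transformation and $F(T_f)=f^{-1}(S)$.
\end{proposition}
\begin{proof}
Define $U,V$ as in the proof of Proposition~\ref{propPartition}. Set
$W=\bigcup_{n\ge 0}T^n(U)$, and let $N\ge 1$ be larger than the length of every
word of $X$. The end of that proof shows that $T^n(U)\cap V=\emptyset$ for all
$n\ge N$. Thus the $J_x$ cover $T^N(W)$. Since $T(W)\subset W$, the map
$T^{-|x|}$ sends $T^N(W)\cap J_x$ into $W\cap I_x$. As $T$ preserves the
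Lebesgue measure $\lambda$, we obtain
\begin{displaymath}
\lambda(W)=\sum_{x\in X}\lambda(T^N(W)\cap J_x)
\le\sum_{x\in X}\lambda(W\cap I_x)=\lambda(W)-\lambda(U).
\end{displaymath}
Hence $\lambda(U)=0$, and $U$ and $V$ are empty. So $T_f$ is an interval
exchange transformation. The equality $F(T_f)=f^{-1}(S)$ was proved in
Theorem~\ref{theoremRegular} without using regularity.
\end{proof}

Without regularity, it matters that $F(T)$ collects the factors of the codings
of all points, as the following example, adapted from~\cite{Exchanges}, shows.

\begin{example}
Let $T$ exchange $I_a=[0,1/2[$ and $I_b=[1/2,1[$, and let $f(u)=ab$, $f(v)=ba$.
Then $T_f$ is the identity on two semi-intervals. Its language $u^*\cup v^*$ is
not the set of factors of a single infinite word.
\end{example}

\end{document}
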